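\documentclass[12pt,technote,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WRBP}{\mathcal{WRBP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Weakly Regular Bent Partitions of Depth $p^m$\\ in Dimension Less Than $4m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Wei, Fu, Li and Li proved that a vectorial bent function $F: V_n\to V_m$ over $\F_p$ defines a weakly regular bent partition if and only if its components are weakly regular with a common sign $\epsilon$ and have duals of the form $G_c+h$. For odd $p$, we determine exactly when the term $h$ can be removed by a shift. Let $p^m\geq 5$. We prove that if $n<4m$, then $h$ is linear and $\epsilon=1$, also for $p=3$. Thus a shift of $F$ is a regular vectorial dual-bent function, and the partition is a shift of a partition into partial difference sets of Latin square type. The range is optimal, since a nonlinear $h$ occurs for every even $n\geq 4m$. We also show that for $n<4m$, weak regularity can be replaced by the weaker assumption that the generated bent functions have bent duals. For every prime $p$, including $p=2$, the same conclusion holds in the same optimal range if the preimage sets of $G$ form a bent partition.
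\end{abstract}

\section{Introduction}

Anbar and Meidl \cite{AM} introduced bent partitions as a generalization of the spread construction of bent functions. Let $V_n$ be an $n$-dimensional vector space over $\F_p$, where $n$ is even. A partition of $V_n$ into $K$ sets is a bent partition of depth $K$ if every balanced assignment of elements of $\F_p$ to its sets yields a bent function. Wu \cite{Wu} showed that $K=p^m$ with $m\leq \frac n2$. Hence we may write the partition as $\Gamma=\{A_i, i\in V_m\}$ and encode it by the function $F: V_n\to V_m$ that equals $i$ on $A_i$. The partition is in class $\WRBP$ if all the bent functions obtained from it are weakly regular.

The main theorem of Wang, Wei, Fu, Li and Li \cite[Theorem 1]{WWFLL} describes this class. For odd $p$, it states that $\Gamma$ is in class $\WRBP$ if and only if the components $F_c$, $c\neq 0$, are weakly regular bent with a common sign $\epsilon\in\{\pm1\}$ and
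\begin{equation*}
(F_c)^*=G_c+h
\end{equation*}
for some $G: V_n\to V_m$ and $h: V_n\to\F_p$; moreover, $\epsilon=1$ unless $p=3$. Sufficiency had been proved in \cite{WWF}, and the binary case in \cite{WFWY}.

When $h=0$, the function $F$ is vectorial dual-bent with Condition A, and $\Gamma$ gives partial difference sets and association schemes \cite{WFW,WFWY}. Shifting $\Gamma$ adds a linear function to $h$, so a linear $h$ is as good as $h=0$. However, bent partitions that do not correspond to vectorial dual-bent functions were found in \cite{AFKMWW,WWF}. In the other direction, the proof of \cite[Theorem 3]{WWFLL} shows that for odd $p$ and $n=2m\geq4$, the function $h$ is linear and $\epsilon=1$. That proof depends on the fact that, for $n=2m$, a large character sum forces a whole set $A_i$ into a hyperplane. We know of no published result of this kind for $n>2m$. This suggests two questions.

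\textbf{Question 1}: For which $(n,m)$ does every bent partition in class $\WRBP$ have $\epsilon=1$ and a linear $h$?

\textbf{Question 2}: For these $(n,m)$, can the assumption of weak regularity be relaxed?

Our results, for depth $p^m\geq5$, are the following.
\begin{itemize}
\item We answer Question 1 completely for odd $p$: this happens if and only if $n<4m$ (Theorems \ref{th1} and \ref{th3}). In particular, the sign $\epsilon=-1$, which \cite[Theorem 1]{WWFLL} allows for $p=3$, does not occur in this range.
\item For Question 2, we prove that if $p$ is odd and $n<4m$, then it is enough that the generated bent functions have bent duals (Theorem \ref{th1}).
\item For every prime $p$ and $n<4m$, we prove that a bent partition is regular with a linear $h$ if and only if the preimage sets of $G$ form a bent partition (Theorem \ref{th2}). This also fails for every even $n\geq4m$.
\end{itemize}
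For $p=2$, and for partitions that generate a bent function whose dual is not bent, we do not decide Question 1 without the hypothesis on $G$.

The proof for class $\WRBP$ has two steps. First, for $n<4m$, all Walsh values of $h$ are integer multiples of $p^{\frac n2+m}$. Second, the number of $x$ with $F(y+x)=F(y-x)$ is an affine function of one Walsh value of $h$, and for $n<4m$ a negative multiple of $p^{\frac n2+m}$ would make this number negative.

The paper is organized as follows. Section II collects notation and basic identities. Section III proves the characterization for odd $p$, and Section IV treats all primes under the hypothesis on $G$. Section V shows that the range $n<4m$ is optimal. Section VI concludes the paper.

\section{Preliminaries}

The following notation is fixed throughout.
\begin{itemize}
\item $p$ is a prime and $\zeta=e^{2\pi\sqrt{-1}/p}$. For $t\in\F_p^*$, $\sigma_t$ is the automorphism of $\mathbb{Q}(\zeta)$ with $\sigma_t(\zeta)=\zeta^t$.
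\item $\ip{\cdot}{\cdot}$ is a non-degenerate symmetric bilinear form on the space in question. On a finite field it is the trace form, and on a product it is the sum of the forms of the factors.
\item $n$ is even and $1\leq m\leq\frac n2$. We put $N=p^{\frac n2}$, $K=p^m$ and $r=N/K$.
\item $\Gamma=\{A_i, i\in V_m\}$ is a partition of $V_n$, $F(x)=i$ for $x\in A_i$, and $\phi_i$ is the indicator function of $A_i$.
\item $\delta_\alpha$ is the indicator function of $\{\alpha\}$, and $S^*=S\setminus\{0\}$. For $g: V_n\to\mathbb{C}$ and $S\subseteq V_n$, let $g(S)=\sum_{x\in S}g(x)$.
\end{itemize}
Since $n$ is even, we have
\begin{equation}\label{range}
n<4m \iff pr\leq K \iff pr^2\leq N.
\end{equation}

\subsection{The Fourier transform}

For $g: V_n\to\mathbb{C}$, let $\widehat g(a)=\sum_{x}g(x)\zeta^{-\ip ax}$, so that $g(x)=N^{-2}\sum_a\widehat g(a)\zeta^{\ip ax}$. The convolution $(g*g')(x)=\sum_y g(y)g'(x-y)$ has transform $\widehat g\,\widehat{g'}$. For a subspace $T$ of $V_n$ and $b,x\in V_n$, orthogonality of characters gives
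\begin{equation}\label{poisson}
\sum_{y\in T}g(x+y)\zeta^{-\ip by}=\frac1{|T^\perp|}\sum_{a\in b+T^\perp}\widehat g(a)\zeta^{\ip ax}.
\end{equation}
The function $x+T\mapsto g(x+T)$ on $V_n/T$ has the restriction of $\widehat g$ to $T^\perp$ as its Fourier transform. By Parseval's identity,
\begin{equation}\label{parseval}
\sum_{E\in V_n/T}|g(E)|^2=\frac1{|T^\perp|}\sum_{a\in T^\perp}|\widehat g(a)|^2.
\end{equation}

\subsection{Bent functions and bent partitions}

The \emph{Walsh transform} $W_f$ of $f: V_n\to\F_p$ is the Fourier transform of $\zeta^f$, and $f$ is \emph{bent} if $|W_f|=N$ everywhere. As $n$ is even, a bent function satisfies $W_f(a)=\epsilon_{f,a}N\zeta^{f^*(a)}$ with $\epsilon_{f,a}\in\{\pm1\}$ \cite{KSW}; for $p=2$ one takes $\epsilon_{f,a}=1$. The function $f^*$ is the \emph{dual} of $f$. We call $f$ \emph{weakly regular} if $\epsilon_{f,a}$ does not depend on $a$, and \emph{regular} if it is always $1$. The dual of a weakly regular bent function is bent. The dual of a non-weakly regular one may or may not be bent \cite{CMP}.

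A map $B: V_m\to\F_p$ is \emph{balanced} if it takes every value $K/p$ times. The partition $\Gamma$ is a \emph{bent partition} if $B(F)$ is bent for all balanced $B$, and these functions are said to be \emph{generated} by $\Gamma$. They include the components $F_c=\ip cF$, $c\in V_m^*$. The function $F$ is \emph{vectorial dual-bent with Condition A} \cite{WFW} if its components are weakly regular bent with a common sign $\epsilon$, and there is a vectorial bent function $F^*: V_n\to V_m$ with $(F_c)^*=(F^*)_c$ for all $c\in V_m^*$.

\subsection{The dual partition}

We need the formula behind \cite[Theorem 1]{WWFLL} with a sign that may vary from point to point. For odd $p$ and partitions with $A_i=-A_i$, see also \cite{WWFLLs}. We include a short proof.

\begin{lemma}\label{le1}
Let $K\geq4$, and let $c_i$, $i\in V_m$, be complex numbers, which are real if $p=2$. If $|\sum_ic_i\zeta^{B(i)}|$ is the same for all balanced $B$, then all but at most one of the $c_i$ are equal.
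\end{lemma}

\begin{proof}
Let $i,j,k,l$ be distinct and $s\in\{2,3\}$. There is a balanced $B$ that takes the values $0,1,s,s+1$ (mod $p$) at $i,j,k,l$. Indeed, these values are distinct if $p\geq5$; if $p\leq3$, each occurs at most twice and $K/p\geq2$. Put $S=\sum_ec_e\zeta^{B(e)}$. Exchanging the values of $B$ at $i,j$ adds $X=(c_i-c_j)(\zeta-1)$ to $S$, and exchanging those at $k,l$ adds $Y=(c_k-c_l)(\zeta-1)\zeta^s$. From $|S|=|S+X|=|S+Y|=|S+X+Y|$ we get $\mathrm{Re}(X\overline Y)=0$. Thus $z=(c_i-c_j)\overline{(c_k-c_l)}$ satisfies $\mathrm{Re}(z\zeta^{-2})=\mathrm{Re}(z\zeta^{-3})=0$. Since $\zeta$ is not real for odd $p$, and $z$ is real for $p=2$, we have $z=0$.

Now suppose $c_i\neq c_j$. Then all the other numbers have a common value $c$, and we may assume $c_i\neq c$. Applying $z=0$ to the pairs $\{i,k\}$ and $\{j,l\}$ gives $c_j=c$.
\end{proof}

\begin{proposition}\label{pr1}
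Let $\Gamma$ be a bent partition with $K\geq4$. There are unique functions $G: V_n\to V_m$ and $u: V_n\to\{\pm\zeta^j: j\in\F_p\}$ such that
\begin{equation}\label{basic}
\widehat{\phi_i}=rN\delta_0+u\,(N\psi_i-r),\quad i\in V_m,
\end{equation}
where $\psi_i$ is the indicator function of $G^{-1}(i)$. For all $a\in V_n$, all balanced $B$ and all $t\in\F_p^*$,
\begin{equation}\label{walsh}
W_{B(F)}(a)=Nu(a)\zeta^{B(G(a))},\qquad G(ta)=G(a),\qquad u(ta)=\sigma_t(u(a)).
\end{equation}
\end{proposition}

\begin{proof}
Fix $a$. The sums $\sum_i\widehat{\phi_i}(a)\zeta^{B(i)}=W_{B(F)}(a)$ have absolute value $N\neq0$. By Lemma \ref{le1}, the numbers $\widehat{\phi_i}(a)$ have a common value $c$, except at a unique index $G(a)$. Write the exceptional value as $c+Nu(a)$. This gives the formula for $W_{B(F)}(a)$, and hence $u(a)=\pm\zeta^j$ for some $j$. Summing over $i$ gives $Kc+Nu(a)=N^2\delta_0(a)$, which is Eq.~\eqref{basic}. The last two assertions follow from $\widehat{\phi_i}(ta)=\sigma_t(\widehat{\phi_i}(a))$.
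\end{proof}

We call $\Gamma^*=\{G^{-1}(i), i\in V_m\}$ the \emph{dual partition} of $\Gamma$. Write $u(a)=\epsilon(a)\zeta^{h(a)}$, where $\epsilon(a)\in\{\pm1\}$, and $\epsilon(a)=1$ if $p=2$. By Eq.~\eqref{walsh}, each generated function $B(F)$ has sign $\epsilon(a)$ at $a$ and dual $B(G)+h$. So $\Gamma$ is in class $\WRBP$ exactly when $\epsilon$ is constant, and then $G$ and $h$ are the functions of \cite[Theorem 1]{WWFLL}. For odd $p$ we have $h(ta)=th(a)$.

Replacing $F(x)$ by $F(x+\alpha)$ keeps $G$ and multiplies $u(a)$ by $\zeta^{\ip a\alpha}$. The case $u=1$ is described by the next lemma, which is essentially in \cite{WFW}.

\begin{lemma}\label{le2}
Let $K\geq4$. Then $F$ is vectorial dual-bent with Condition A and $\epsilon=1$ if and only if $\Gamma$ is a bent partition with $u=1$. In this case $\Gamma^*$ is a bent partition.
\end{lemma}

\begin{proof}
Suppose Condition A holds with $\epsilon=1$. Taking the Fourier transform of $\phi_i=K^{-1}\sum_c\zeta^{\ip c{F-i}}$ gives Eq.~\eqref{basic} with $G=F^*$ and $u=1$. Hence $W_{B(F)}=N\zeta^{B(G)}$ for all balanced $B$, and $\Gamma$ is a bent partition. Conversely, if $u=1$, then every $B(G)$ is the dual of the regular bent function $B(F)$, and so it is bent. Thus $\Gamma^*$ is a bent partition, and Condition A holds with $F^*=G$.
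\end{proof}

\subsection{Two auxiliary functions}

Let $\Gamma$ be a bent partition with $K\geq4$. Put $i_0=G(0)$ and $\eta=u(0)$. By Eq.~\eqref{basic} at $a=0$, we have $\eta\in\{\pm1\}$ and $|A_i|=rN+\eta(N\psi_i(0)-r)$. Define
\begin{equation*}
v(x)=\frac r{N^2}\sum_{a\in V_n}u(a)\zeta^{\ip ax},\qquad \theta_i(x)=\sum_{y\in V_n}v(y)\phi_i(x+y).
\end{equation*}
By Eq.~\eqref{walsh}, $v(x)$ is fixed by every $\sigma_t$, so it is rational. Since $\widehat v=ru$,
\begin{equation}\label{moments}
\sum_xv(x)=\eta r,\qquad \sum_xv(x)^2=r^2,
\end{equation}
and Eq.~\eqref{basic} gives
\begin{equation}\label{hats}
\widehat{\phi_i+v}=N(r\delta_0+u\psi_i),\qquad \widehat{\theta_i}=r\overline u\,\widehat{\phi_i}=\eta r^2N\delta_0+r(N\psi_i-r).
\end{equation}
Note that $v=r\delta_\alpha$ if and only if $u(a)=\zeta^{-\ip a\alpha}$, that is, if and only if $F(x+\alpha)$ has $u=1$. We shall also use
\begin{equation}\label{sums}
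\sum_i(N\psi_i-r)=0,\qquad \sum_i(N\psi_i-r)^2=rN(K-1).
\end{equation}

\begin{lemma}\label{le3}
For every $i\in V_m$, we have $\theta_i(0)=\eta r\psi_i(0)$ and
\begin{equation}\label{auto}
|A_i\cap(A_i-x)|=(K-2)\theta_i(x)+r^2+\eta r(2\psi_i(0)-1),\quad x\in V_n^*.
\end{equation}
If $K\geq5$ and $n<4m$, then $\theta_i(x)>-r$ for all $x\in V_n^*$.
\end{lemma}

\begin{proof}
As $\psi_i$ takes only the values $0$ and $1$, we have $(N\psi_i-r)^2=(K-2)r(N\psi_i-r)+r(N-r)$. Together with Eqs.~\eqref{basic} and \eqref{hats}, this gives
\begin{equation*}
|\widehat{\phi_i}|^2=(K-2)\widehat{\theta_i}+r(N-r)+N^2\big(r^2+\eta r(2\psi_i(0)-1)\big)\delta_0.
\end{equation*}
The left side is the Fourier transform of $x\mapsto|A_i\cap(A_i-x)|$. Inversion at $x\neq0$ gives Eq.~\eqref{auto}. Inversion at $x=0$, with the value of $|A_i|$, gives $\theta_i(0)$.

If $x\neq0$ and $\theta_i(x)\leq-r$, then Eq.~\eqref{auto} implies $K\leq r+3$. For $n<4m$ this yields $K(1-\frac1p)\leq3$, which is false for every power $K\geq5$ of $p$.
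\end{proof}

\section{Characterization of bent partitions in class $\WRBP$ for $n<4m$}

In this section we prove the two steps described in the introduction, and then combine them. The first step holds for arbitrary bent partitions. It sums $v$ over the cosets of a subspace, a device also used by Gopalan et al.\ \cite{GOSSW} to study the granularity of sparse Fourier spectra. Here no sparsity is assumed, and the input is the divisibility in Eq.~\eqref{hats}.

\begin{proposition}\label{pr2}
Let $\Gamma$ be a bent partition with $K\geq4$ and $n<4m$.

(i) If $v(E)\in\Z$ for every affine subspace $E$ of dimension $\frac n2-1$, then $v$ is integer-valued.

(ii) If $p$ is odd, or if $p=2$ and $n\leq4m-4$, then $v$ is integer-valued.
\end{proposition}

\begin{proof}
For a subspace $T$, let $v_T$ denote the function $x+T\mapsto v(x+T)$ on $V_n/T$. Since $|\widehat v|=r$ everywhere, Eq.~\eqref{parseval} shows that for every $T$,
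\begin{equation}\label{norm}
\sum_{x\in V_n/T}v_T(x)^2=r^2.
\end{equation}

(i) Suppose that $1\leq d\leq\frac n2-1$, and that $v$ has an integer sum on every affine subspace of dimension $d$. We prove the same for dimension $d-1$; the assertion then follows by descending to dimension $0$.

Let $\dim T=d-1$, and put $M=|V_n/T|\geq p^2N$. The function $v_T$ has an integer sum on every affine line of $V_n/T$, and hence on every affine plane. Let $x$ be a point of a plane $\Pi$. The sums over the $p+1$ lines of $\Pi$ through $x$ add up to $v_T(\Pi)+pv_T(x)$. Therefore $pv_T$ is integer-valued.

Assume that $v_T(x)\notin\Z$ for some $x$. Then each of the $\frac{M-1}{p-1}$ lines through $x$ contains a further point where $v_T$ is not an integer. So there are at least $\frac M{p-1}$ such points, and $|v_T|\geq\frac1p$ at each of them. By Eqs.~\eqref{norm} and \eqref{range},
\begin{equation*}
r^2\geq\frac M{p^2(p-1)}\geq\frac N{p-1}>\frac Np\geq r^2,
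\end{equation*}
a contradiction.

(ii) We verify the hypothesis of (i). Let $T'$ be a subspace of dimension $\frac n2$. Then $|T'^\perp|=N$, while the values of $\widehat{\phi_i+v}$ lie in $N\Z[\zeta]$ by Eq.~\eqref{hats}. Apply Eq.~\eqref{poisson} to $\phi_i+v$. As $\phi_i$ is integer-valued, we obtain
\begin{equation}\label{twist}
\sum_{y\in T'}v(x+y)\zeta^{-\ip by}\in\Z[\zeta]\quad\text{for all }b,x\in V_n.
\end{equation}

Now let $\dim T=\frac n2-1$ and $z\notin T$. Take $T'=T+\F_pz$, and choose $b\in T^\perp$ with $\ip bz=-1$. Then Eq.~\eqref{twist} says that
\begin{equation*}
\sum_{t=0}^{p-1}v_T(x+tz)\zeta^t=\sum_{t=0}^{p-2}\big(v_T(x+tz)-v_T(x-z)\big)\zeta^t\in\Z[\zeta].
\end{equation*}
The coefficients are rational, and $1,\zeta,\dots,\zeta^{p-2}$ is an integral basis. Hence $v_T(x)-v_T(x-z)\in\Z$. Since $x$ and $z$ are arbitrary, all values of $v_T$ are congruent modulo $\Z$. By Eq.~\eqref{twist} with $b=0$, the sum of $v_T$ on a line is an integer, so $pv_T$ is integer-valued.

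Assume that $v_T$ is not integer-valued. Then $|v_T|\geq\frac1p$ at all $pN$ points of $V_n/T$, and Eq.~\eqref{norm} gives $r^2\geq N/p$. By Eq.~\eqref{range}, equality holds. Thus $n=4m-2$, and every value of $v_T$ is $\pm\frac1p$. By our hypothesis $p$ is odd, so $\frac1p\not\equiv-\frac1p\pmod{\Z}$, and $v_T$ is constant. But then $\widehat v$ vanishes on $T^\perp\setminus\{0\}$, which contradicts $|\widehat v|=r$.
\end{proof}

Wu \cite{Wu} proved that every nonzero translation keeps exactly $p^{n-m}$ points inside their own set $A_i$. The second step is the analogous count for point reflections, which depends on $h$.

\begin{proposition}\label{pr3}
Let $p$ be odd, and let $\Gamma$ be a bent partition with $K\geq5$. For every $y\in V_n$,
\begin{equation*}
|\{x\in V_n: F(y+x)=F(y-x)\}|=p^{n-m}+(1-p^{-m})W_h(-y).
\end{equation*}
\end{proposition}

\begin{proof}
The left side is $\sum_i(\phi_i*\phi_i)(2y)$. By Eqs.~\eqref{basic} and \eqref{sums},
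\begin{equation*}
\sum_i\widehat{\phi_i}(a)^2=rN^3\delta_0(a)+rN(K-1)u(a)^2.
\end{equation*}
Moreover, $u(a)^2=\zeta^{2h(a)}=\zeta^{h(2a)}$. Fourier inversion at $2y$ shows that the left side equals
\begin{equation*}
rN+\frac{r(K-1)}N\sum_a\zeta^{h(2a)+\ip{2a}y}=rN+\frac{K-1}KW_h(-y).\qedhere
\end{equation*}
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th1}
Let $p$ be odd, $p^m\geq5$, and let $n$ be even with $2m\leq n<4m$. For a partition $\Gamma=\{A_i, i\in V_m\}$ of $V_n$, the following statements are equivalent.

(i) $\Gamma$ is a bent partition in class $\WRBP$.

(ii) $\Gamma$ is a bent partition, and every bent function generated by $\Gamma$ has a bent dual.

(iii) For some $\alpha\in V_n$, the function $F(x+\alpha)$ is vectorial dual-bent with Condition A and $\epsilon=1$.

In this case all generated bent functions are regular, and $h(a)=-\ip a\alpha$.
\end{theorem}

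\begin{proof}
Lemma \ref{le2} gives $(iii)\Rightarrow(i)$ and the last sentence, and $(i)\Rightarrow(ii)$ is clear. In the other two implications, $v$ is integer-valued by Proposition \ref{pr2}.

$(i)\Rightarrow(iii)$: Here $\epsilon(a)=\eta$ for all $a$, so $\eta v(y)=rN^{-2}W_h(-y)$. Proposition \ref{pr3} becomes
\begin{equation*}
0\leq|\{x\in V_n: F(y+x)=F(y-x)\}|=rN+N(K-1)\eta v(y).
\end{equation*}
Since $r\leq K/p<K-1$, we get $\eta v(y)>-1$ for all $y$. Thus $\eta v$ is nonnegative. By Eq.~\eqref{moments}, the square of its sum equals the sum of its squares. Hence it has only one nonzero value, and $v=\eta r\delta_\alpha$ for some $\alpha\in V_n$.

It follows that $\theta_i(x)=\eta r\phi_i(x+\alpha)$. Suppose $\eta=-1$, and let $i\neq i_0$. Then $|A_i|=r(N+1)>1$, so $\theta_i(x)=-r$ for some $x\neq0$. This contradicts Lemma \ref{le3}. Therefore $v=r\delta_\alpha$, and (iii) follows from Lemma \ref{le2}.

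$(ii)\Rightarrow(i)$: Consider the integer-valued functions $\kappa_i=v*\phi_i$. They satisfy
\begin{equation*}
\sum_i\kappa_i=\eta r,\qquad \widehat{\kappa_i}=\eta r^2N\delta_0+ru^2(N\psi_i-r).
\end{equation*}
Let $B$ be balanced and $f=B(F)$, so that $f^*=B(G)+h$. Since $u(a)^2=\zeta^{h(2a)}$ and $G(a)=G(2a)$, we have $\sum_i\zeta^{B(i)}\widehat{\kappa_i}(a)=rN\zeta^{f^*(2a)}$. Inversion at $2y$ gives
\begin{equation}\label{dualwalsh}
\sum_i\kappa_i(2y)\zeta^{B(i)}=\frac1KW_{f^*}(-y).
\end{equation}
By (ii), the right side has absolute value $r$ for every balanced $B$. Fix $y$. By Lemma \ref{le1}, $K-1$ of the integers $\kappa_i(2y)$ have a common value $c$, and the remaining one is $c+sr$ with $s\in\{\pm1\}$. Summing them gives $Kc=(\eta-s)r$. As $2r<K$, we conclude that $c=0$ and $s=\eta$.

Now fix $B$. By Eq.~\eqref{dualwalsh}, there is $g: V_n\to\F_p$ with $W_{f^*}(-y)=\eta N\zeta^{g(y)}$ for all $y$. Thus $f^*$ is weakly regular, and then so is $f$ by a result of \"Ozbudak and Pelen \cite{OP}. For completeness, we give the argument. Inversion yields $W_g=\eta N\zeta^{f^*}$, so $W_f-W_g=(\epsilon-\eta)N\zeta^{f^*}$ takes values in $2\Z[\zeta]$. Hence $N^2(\zeta^{f(x)}-\zeta^{g(x)})\in2\Z[\zeta]$ for every $x$. If $f(x)\neq g(x)$, this element has odd norm, which is impossible. So $f=g$, and $\epsilon(a)=\eta$ for all $a$.
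\end{proof}

A set $D\subseteq V_n^*$ with $D=-D$ is a \emph{partial difference set of Latin square type with parameter $s$} if $|D|=s(N-1)$, and $|D\cap(D-x)|$ equals $N+s^2-3s$ for $x\in D$ and $s^2-s$ for $x\in V_n^*\setminus D$. The structure found in \cite{WFW} under Condition A is thus automatic for $n<4m$.

\begin{corollary}\label{co1}
Let $p$ be odd, $p^m\geq5$ and $n<4m$, and let $\Gamma$ be a bent partition in class $\WRBP$. Then there is $\alpha\in A_{i_0}$ such that every set $(A_i-\alpha)^*$ is an $\F_p^*$-invariant partial difference set of Latin square type. Its parameter is $p^{\frac n2-m}$ for $i\neq i_0$, and $p^{\frac n2-m}+1$ for $i=i_0$.
\end{corollary}

\begin{proof}
By Theorem \ref{th1}, we may assume after a shift that $u=1$. Then $\widehat{\phi_i}$ is $\F_p^*$-invariant, and so is $\phi_i$. Also $\theta_i=r\phi_i$. Lemma \ref{le3} shows that $0\in A_{i_0}$, and Eq.~\eqref{auto} gives the parameters. For $i=i_0$, note that removing $0$ lowers the count in Eq.~\eqref{auto} by $2\phi_{i_0}(x)$.
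\end{proof}

\begin{remark}
The condition $p^m\geq5$ excludes only the depth $3$, and it is necessary. The preimage sets of $x_1^2+x_2^2$ on $\F_3^2$ form a bent partition in class $\WRBP$ with $\epsilon=-1$.
\end{remark}

\section{Bent partitions whose dual partition is bent}

Point reflections are not available for $p=2$. In this section we replace them by a comparison of $\Gamma$ with the dual of $\Gamma^*$. The argument works for all primes and does not assume weak regularity.

\begin{theorem}\label{th2}
Let $p$ be any prime, $p^m\geq5$, and let $n$ be even with $2m\leq n<4m$. For a bent partition $\Gamma=\{A_i, i\in V_m\}$ of $V_n$, the following statements are equivalent.

(i) The dual partition $\Gamma^*$ is a bent partition.

(ii) For some $\alpha\in V_n$, the function $F(x+\alpha)$ is vectorial dual-bent with Condition A and $\epsilon=1$.
\end{theorem}

\begin{proof}
A shift does not change $\Gamma^*$, so $(ii)\Rightarrow(i)$ is part of Lemma \ref{le2}.

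$(i)\Rightarrow(ii)$: Apply Proposition \ref{pr1} to $\Gamma^*$. We obtain functions $F': V_n\to V_m$ and $w$ with
\begin{equation*}
\widehat{\psi_i}=rN\delta_0+w\,(N\phi_i'-r),
\end{equation*}
where $\phi_i'$ is the indicator function of $F'^{-1}(i)$. Since $\psi_i$ is even, $\widehat{\psi_i}$ is real and even, so $w$ takes values in $\{\pm1\}$. Inverting the formula for $\widehat{\theta_i}$ in Eq.~\eqref{hats} gives
\begin{equation}\label{theta}
\theta_i(x)=rw(x)\phi_i'(x)+\frac rK\big(\eta-w(x)\big).
\end{equation}
Eq.~\eqref{hats} and Parseval's identity also give
\begin{equation}\label{thetamoments}
\sum_x\theta_i(x)=\eta r|A_i|,\qquad \sum_x\theta_i(x)^2=r^2|A_i|.
\end{equation}

We first show that $\eta=1$. Assume $\eta=-1$. If $x\neq0$ and $w(x)=-1$, then $\theta_{F'(x)}(x)=-r$, contrary to Lemma \ref{le3}. So $w=1$ on $V_n^*$. Let $i\neq i_0$, so that $\theta_i(0)=0$. Summing Eq.~\eqref{theta} over $V_n^*$ gives
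\begin{equation*}
-|A_i|=\phi_i'(V_n^*)-\frac{2(N^2-1)}K.
\end{equation*}
This is impossible, because $K>2$ is coprime to $N^2-1$.

Next we show that $w=1$. Fix $i\neq i_0$. If $w(x)=-1$ and $F'(x)=i$, then $\theta_i(x)=-r(K-2)/K$, and in particular $x\neq0$. Eq.~\eqref{auto} then gives
\begin{equation*}
(K-2)^2\leq K(r-1)\leq\tfrac12K(K-2),
\end{equation*}
which is false for $K\geq5$. Hence $\theta_i(x)=2r/K$ whenever $w(x)=-1$, and $\theta_i(x)\in\{0,r\}$ whenever $w(x)=1$. By Eq.~\eqref{thetamoments}, $\sum_x\theta_i(x)(r-\theta_i(x))=0$. All terms are nonnegative, so the value $2r/K$ does not occur. Thus $w=1$, and for all $i\in V_m$,
\begin{equation}\label{prime}
\theta_i=r\phi_i',\qquad \widehat{\phi_i'}=rN\delta_0+N\psi_i-r.
\end{equation}

We claim that $v$ is integer-valued. For odd $p$, this is Proposition \ref{pr2} (ii). Let $p=2$ and $\dim T=\frac n2-1$, so that $|T^\perp|=2N$. By Eqs.~\eqref{poisson}, \eqref{hats} and \eqref{prime},
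\begin{align*}
(\phi_i+v)(x+T)&=\frac12\Big(r+\sum_{a\in T^\perp}\psi_i(a)u(a)(-1)^{\ip ax}\Big),\\
(\phi_i'+r\delta_0)(T)&=\frac12\Big(r+\sum_{a\in T^\perp}\psi_i(a)\Big).
\end{align*}
Since $u=\pm1$, these two numbers differ by an integer. The second is an integer, so $v(x+T)\in\Z$. The claim follows from Proposition \ref{pr2} (i).

Finally, let $R(y)=|\{x\in V_n: F'(x)=F(x+y)\}|$. By Eqs.~\eqref{basic}, \eqref{sums} and \eqref{prime},
\begin{equation*}
\widehat R=\sum_i\overline{\widehat{\phi_i'}}\,\widehat{\phi_i}=rN^3\delta_0+rN(K-1)u.
\end{equation*}
Hence $0\leq R(y)=rN+N(K-1)v(y)$. Since $r<K-1$ and $v$ is integer-valued, $v$ is nonnegative. By Eq.~\eqref{moments}, $v=r\delta_\alpha$ for some $\alpha$, and Lemma \ref{le2} gives (ii).
\end{proof}

\section{Optimality of the range $n<4m$}

We now show that Theorems \ref{th1} and \ref{th2} fail in every even dimension $n\geq4m$. The function below uses one ingredient on a subspace and another off it, as in the secondary constructions of \cite{WFW,WWF}. We claim no novelty for this idea, but we verify the example because the exact range of dimensions matters. We use the convention $0^{-1}=0$.

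\begin{theorem}\label{th3}
Let $p$ be any prime, $p^m\geq5$, and let $n\geq4m$ be even. There is a bent partition $\Gamma$ of $V_n$ of depth $p^m$ with the following properties: all generated bent functions are regular, $\Gamma^*$ is a bent partition, and $h$ is not linear. In particular, no shift of $F$ satisfies Condition A.
\end{theorem}

\begin{proof}
Put $l=\frac n2-m\geq m$. Let $V_m=\F_K$, $X=\F_{p^l}\times\F_{p^l}$ and $V_n=X\times\F_K\times\F_K$. Choose a surjective $\F_p$-linear map $L: \F_{p^l}\to\F_K$, and define
\begin{equation*}
H(x_1,x_2)=L(x_2x_1^{-1}),\qquad H^*(a_1,a_2)=L(-a_1a_2^{-1}).
\end{equation*}
Let $B$ be balanced. Substituting $x_2=sx_1$ for $x_1\neq0$ gives the usual formula for the Desarguesian spread,
\begin{equation}\label{spread}
W_{B(H)}(a_1,a_2)=p^l\delta_0(a_2)\zeta^{B(0)}+\sum_{s\in\F_{p^l}}\zeta^{B(L(s))}\big(p^l\delta_0(a_1+a_2s)-1\big)=p^l\zeta^{B(H^*(a_1,a_2))}.
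\end{equation}
For $\beta\in X$, define $F^{(\beta)}: V_n\to\F_K$ by
\begin{equation*}
F^{(\beta)}(x,y,z)=\begin{cases}H(x)+zy^{-1},&\text{if }y\neq0,\\ H(x+\beta),&\text{if }y=0.\end{cases}
\end{equation*}
We compute the Walsh transform of $B(F^{(\beta)})$ at $(a,b,d)\in V_n$. By Eq.~\eqref{spread}, the points with $y=0$ contribute
\begin{equation*}
Kp^l\delta_0(d)\zeta^{B(H^*(a))+\ip a\beta}.
\end{equation*}
For $y\neq0$, substitute $z=sy$ and apply Eq.~\eqref{spread} to the balanced map $i\mapsto B(i+s)$. These points contribute
\begin{equation*}
p^l\sum_{s\in\F_K}\zeta^{B(H^*(a)+s)}\big(K\delta_0(b+ds)-1\big).
\end{equation*}
This is $0$ for $d=0$, and it is $Kp^l\zeta^{B(H^*(a)-bd^{-1})}$ for $d\neq0$. Therefore $W_{B(F^{(\beta)})}=N\zeta^{B(G)+h}$, where
\begin{equation*}
G(a,b,d)=H^*(a)-bd^{-1},\qquad h(a,b,d)=\delta_0(d)\ip a\beta.
\end{equation*}
So $F^{(\beta)}$ defines a bent partition that generates only regular bent functions. Its dual partition is a bent partition, since $G((a_1,a_2),b,d)=F^{(0)}((a_2,-a_1),d,-b)$.

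Take $F=F^{(\beta)}$ with $\beta\neq0$. Then $h$ is not identically zero, but it vanishes on the spanning set $\{d\neq0\}$. Hence $h$ is not linear, and it stays nonzero after any shift. On the other hand, Condition A would give $\ip c{F^*(a)-G(a)}=h(a)$ for all $c\in V_m^*$. As $K>2$, this forces $h=0$.
\end{proof}

Theorems \ref{th1} and \ref{th3} together answer Question 1 for odd $p$.

\begin{corollary}
Let $p$ be odd, $p^m\geq5$, and let $n\geq2m$ be even. Every bent partition of $V_n$ of depth $p^m$ in class $\WRBP$ is a shift of the preimage set partition of a vectorial dual-bent function with Condition A if and only if $n<4m$.
\end{corollary}

\section{Conclusion}

For odd $p$ and depth $p^m\geq5$, we showed that the characterization $(F_c)^*=G_c+h$ of weakly regular bent partitions reduces, after a shift, to $(F_c)^*=G_c$ with regular components whenever $n<4m$, and that this range cannot be enlarged. In the same range, it suffices that the generated bent functions have bent duals, or, for any prime $p$, that the dual partition is a bent partition.

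We have not proved that these hypotheses can be dropped altogether. By Theorem \ref{th2}, dropping them is equivalent to showing that for $p^m\geq5$ and $n<4m$, the dual of every bent partition is a bent partition. We also do not know whether the partial difference sets in Corollary \ref{co1} must be unions of members of a spread throughout the range $n<4m$.

\begin{thebibliography}{99}

\bibitem{AFKMWW} N. Anbar, F.-W. Fu, T. Kalayc{\i}, W. Meidl, J. Wang and Y. Wei, ``Analysis of some classes of bent partitions and vectorial bent functions,'' 2026.

\bibitem{AM} N. Anbar and W. Meidl, ``Bent partitions,'' \emph{Des. Codes Cryptogr.}, vol. 90, pp. 1081--1101, 2022.

\bibitem{CMP} A. \c{C}e\c{s}melio\u{g}lu, W. Meidl and A. Pott, ``There are infinitely many bent functions for which the dual is not bent,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016, arXiv:1511.02505.

\bibitem{GOSSW} P. Gopalan, R. O'Donnell, R. A. Servedio, A. Shpilka and K. Wimmer, ``Testing Fourier dimensionality and sparsity,'' \emph{SIAM J. Comput.}, vol. 40, pp. 1075--1100, 2011.

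\bibitem{KSW} P. V. Kumar, R. A. Scholtz and L. R. Welch, ``Generalized bent functions and their properties,'' \emph{J. Combin. Theory Ser. A}, vol. 40, pp. 90--107, 1985.

\bibitem{OP} F. \"Ozbudak and R. M. Pelen, ``Duals of non-weakly regular bent functions are not weakly regular and generalization to plateaued functions,'' \emph{Finite Fields Appl.}, vol. 64, 101668, 2020.

\bibitem{WFW} J. Wang, F.-W. Fu and Y. Wei, ``Bent partitions, vectorial dual-bent functions and partial difference sets,'' \emph{IEEE Trans. Inf. Theory}, vol. 69, 2023, arXiv:2301.00581.

\bibitem{WFWY} J. Wang, F.-W. Fu, Y. Wei and J. Yang, ``A further study of vectorial dual-bent functions,'' \emph{IEEE Trans. Inf. Theory}, vol. 70, 2024, arXiv:2309.13395.

\bibitem{WWF} J. Wang, Y. Wei and F.-W. Fu, ``Further results on bent partitions,'' arXiv:2509.16911.

\bibitem{WWFLL} J. Wang, Y. Wei, F.-W. Fu, J. Li and F. Li, ``Characterizations and MacWilliams-like identities of weakly regular bent partitions,'' arXiv:2610.41779.

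\bibitem{WWFLLs} J. Wang, Y. Wei, F.-W. Fu, J. Li and F. Li, ``Constructions and characterizations of $s$-plateaued partitions,'' arXiv:2606.27776.

\bibitem{Wu} Z. Wu, ``Fine difference structure and prime-power depth of bent partitions,'' arXiv:2608.28133 (later version titled ``Bent and plateaued partitions: difference laws, depth spectra and extension'').

\end{thebibliography}

\end{document}
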